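\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,url}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\new}{\mathrm{new}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\diag}{diag}

\begin{document}
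\title[A sharp bound for completely decomposable modular Jacobians]{The sharp genus bound for intermediate modular curves with completely decomposable Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $1777$ is the largest genus of a modular curve between $X_1(N)$ and $X_0(N)$, of any level $N$, whose Jacobian is isogenous over $\Qbar$ to a product of elliptic curves. The curve recently found by Auffarth is the only one that attains the bound, and all the others have genus at most $1345$. For the curves $X_0(N)$ the sharp bound is $889$.
\end{abstract}

\maketitle

\section{Introduction}

Call a complex abelian variety \emph{completely decomposable} when all of its simple isogeny factors are elliptic curves. Ekedahl and Serre \cite{ES93} asked whether the curves with completely decomposable Jacobian have bounded genus, and gave examples up to genus $1297$. More genera below this value were realized in \cite{Yam,PR17,PS25}. The record stood until Auffarth \cite{Auf} showed that the modular curve $X_{H_0}(4800)$, where
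\[
H_0=\{d\in(\Z/4800\Z)^\times: d\equiv\pm1 \pmod 5\},
\]
has genus $1777$ and a completely decomposable Jacobian.

His curve is one of the \emph{intermediate modular curves} $X_H(N)$, which are attached to the groups between $\Gamma_1(N)$ and $\Gamma_0(N)$. Up to isomorphism this family also contains the principal curves $X(n)$ and their quotients by groups of diagonal matrices. It is natural to ask how much further the family can go. The closest earlier result concerns decompositions over $\Q$. Yamauchi \cite{Yam}, with a correction by Elkies, Howe and Ritzenthaler \cite{EHR}, found all $N$ for which $J_0(N)$ is $\Q$-isogenous to a product of elliptic curves; the largest genus there is $205$. Paulhus and Sutherland \cite{PS25} carried out the corresponding search, again over $\Q$, among general modular curves of level below $240$. Neither work bounds the genus over $\Qbar$, where inner twists and complex multiplication split many more factors.

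Our main theorem turns Auffarth's lower bound into an equality, with no restriction on the level.

\begin{theorem}\label{main}
Let $N\geq1$, and let $H\leq(\Z/N\Z)^\times$ contain $-1$. If $X_H(N)$ has genus greater than $1345$, then
\[
J(X_H(N))\text{ is completely decomposable}\iff (N,H)=(4800,H_0).
\]
In particular, the largest genus of an intermediate modular curve with completely decomposable Jacobian is exactly $1777$, and a single curve attains it.
\end{theorem}

The implication from right to left is \cite[Theorem 1.1]{Auf}; we prove the converse. This answers the boundedness question of Ekedahl and Serre for the whole family, with the optimal constant. We do not obtain a completely decomposable Jacobian of dimension above $1777$, and we do not decide whether $1777$ is also the maximum over all congruence subgroups.

The proof goes as follows. One newform with a non-elliptic factor rules out every curve whose level is a multiple of its level and whose group of characters contains its character. We collect finitely many such newforms, and show that they rule out all curves of large genus but one. Most of them are detected by an irrational number that is invariant under twisting. The curves $X_0(7200)$ and $X_0(14400)$ need a different obstruction, a quaternion algebra, which we compute by hand from the Hurwitz order.

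The same proof shows that \cite[Corollary 1.2]{Auf} is optimal.

\begin{corollary}\label{cor}
If $J_0(N)$ is completely decomposable, then either $N=4800$ and $X_0(N)$ has genus $889$, or $X_0(N)$ has genus at most $649$.
\end{corollary}

\subsection*{Notation}
All newforms have weight $2$. For a newform $f=\sum a_nq^n$ we write $K_f$ for its coefficient field, $A_f$ for its abelian variety, and $f\otimes\eta$ for the newform attached to its twist by $\eta$. Dirichlet characters are identified with their primitive versions, and $\eps_p$ is the component of $\eps$ of $p$-power conductor. We write $\chi_D$ for the Kronecker character of discriminant $D$, $\psi$ for a character of order $4$ and conductor $5$, and $\xi_m$ for a character of order $3$ and conductor $m\in\{7,9,63\}$. Every statement involving $\psi$ or $\xi_m$ holds for each choice. Finally, $\iota(N)=N\prod_{p\mid N}(1+1/p)$ is the index of $\Gamma_0(N)$ in $\SL(2,\Z)$.

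\section{The curves $X_H(N)$}

Let $\Gamma_H(N)$ consist of the matrices in $\Gamma_0(N)$ whose lower right entry lies in $H$ modulo $N$, and let $X_H(N)$ be its compactified modular curve. It is convenient to replace $H$ by the group $\Xi$ of characters modulo $N$ that are trivial on $H$. These characters are even, and the index of $\Gamma_H(N)$ in $\SL(2,\Z)$ is
\[
\mu=\iota(N)\,|\Xi|.
\]
Auffarth's curve corresponds to $N=4800$ and $\Xi=\langle\chi_5\rangle$.

\begin{lemma}\label{genus}
The genus $g$ of $X_H(N)$ satisfies $g\leq1+\mu/12$. If $N=n^2$ and every character in $\Xi$ has conductor dividing $n$, then $g\leq 1+\mu/12-\mu/(2n)$.
\end{lemma}

\begin{proof}
If there are $c$ cusps, then $g\leq1+\mu/12-c/2$ by \cite[Theorem 3.1.1]{DS05}. In the second case, conjugation by $\diag(n,1)$ takes $\Gamma_H(N)$ to a subgroup of $\SL(2,\Z)$ of index $\mu$ that contains $\Gamma(n)$. Its cusps have width at most $n$, so $c\geq\mu/n$.
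\end{proof}

\section{Preliminaries on modular abelian varieties}

In this section $f$ is a newform of level $M$ and character $\eps$.

\subsection{Building blocks}\label{blocks}
Over $\Qbar$, the variety $A_f$ is isogenous to a power of a simple variety $B_f$, its \emph{building block}. Twisting $f$ does not change the isogeny class of $B_f$ \cite[Lemma 3.4]{Auf}. One has $f\otimes\eta=f$ for some $\eta\neq1$ exactly when $f$ has complex multiplication (CM), and then $\eta$ is the character of an imaginary quadratic field.

Suppose that $f$ has no CM. Let $F_f$ be the field generated by the numbers
\[
\lambda_p(f)=a_p^2/\eps(p),\qquad p\nmid M.
\]
We use the following results of Ribet, Momose and Quer \cite{Rib80,Mom81,Que09}; they are summarized in \cite[\S1]{QueT}.
\begin{enumerate}[label=(B\arabic*)]
\item The algebra $\End(B_f)\otimes\Q$ is either $F_f$ or a quaternion division algebra over $F_f$. Accordingly, $\dim B_f$ is $[F_f:\Q]$ or $2[F_f:\Q]$.
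\item If $\sigma$ fixes $F_f$, then $f^\sigma$ is a twist of $f$. So if $B_f$ is elliptic, every Galois conjugate of $f$ is a twist of $f$.
\item Let $\eps=1$ and $F_f=\Q$. There is a homomorphism $\delta\colon\Gal(\Qbar/\Q)\to\Q^\times/\Q^{\times2}$ with $\delta(\mathrm{Frob}_p)=a_p^2$ whenever $p\nmid M$ and $a_p\neq0$. Suppose that $\delta$ factors through the Galois group of $\Q(\sqrt{t_1},\dots,\sqrt{t_r})$, and let $(\sigma_i)$ be the basis of this group dual to $(t_i)$. Then $\End(B_f)\otimes\Q$ has class $\prod_i(t_i,\delta(\sigma_i))$ in $\Br(\Q)$.
\end{enumerate}

\subsection{Twists of newforms}\label{twists}
The following facts are contained in \cite[\S3]{AL78}. If $\eta$ has conductor $r$, then $f\otimes\eta$ has character $\eps\eta^2$ and level dividing $\lcm(M,r^2,r\cond(\eps))$. Suppose now that $f\otimes\eta$ has level exactly $M$.
\begin{enumerate}[label=(T\arabic*)]
\item If $\eps_p=1$, then $\cond(\eta_p)^2\mid M$. If moreover $p\,\|\,M$, then $a_p(f\otimes\eta)=\eta(p)a_p$.
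\item If $v_p(M)=v_p(\cond(\eps))\geq1$, then $\eta_p$ is $1$ or $\eps_p^{-1}$, and both choices do preserve the $p$-part of the level. Write $\eps=\eps_p\eps'$ and $\eta=\eta_p\eta'$. Then $a_p(f\otimes\eta)$ equals $\eta'(p)a_p$ in the first case and $\eta'(p)\eps'(p)\overline{a_p}$ in the second. Here $|a_p|^2=p$.
\end{enumerate}
We call $p$ a \emph{Steinberg prime} of $f$ if $p\,\|\,M$ and $\eps_p=1$. At such a prime $a_p^2=\eps(p)$ and $A_f$ has toric reduction. In particular, a newform with a Steinberg prime has no CM.

\subsection{Obstructions}\label{obs}
We call a pair $(M,\eps)$ an \emph{obstruction} if some newform of character $\eps$ and level dividing $M$ has a building block of dimension greater than $1$. When $\eps=1$ we simply say that $M$ is an obstruction. By \ref{blocks} and \ref{twists}, if $(M,\eps)$ is an obstruction and $\eta$ has conductor $r$, then so is
\begin{equation}\label{twistobs}
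\bigl(\lcm(M,r^2,r\cond(\eps)),\ \eps\eta^2\bigr).
\end{equation}

The $\Q$-simple factors of $J(X_H(N))$ are the $A_f$ with $f$ of level dividing $N$ and character in $\Xi$ \cite[Theorem 3.1]{Auf}. Therefore \emph{if $J(X_H(N))$ is completely decomposable, no obstruction $(M,\eps)$ has $M\mid N$ and $\eps\in\Xi$.}

\subsection{Decompositions over $\Q$}
Our starting point is the following classification.

\begin{theorem}[{\cite{Yam}, \cite[\S5]{EHR}}]\label{yam}
Let $N=2^en$ with $n$ odd. Then $J_0(N)$ is isogenous over $\Q$ to a product of elliptic curves if and only if $n$ occurs below and $e\leq E(n)$.
\[
\begin{array}{c|ccccc}
n&1,3,9&5,7,15,21,25,27,45,75&11,13,19,33,99&17,57&37,49,121\\\hline
E(n)&7&4&2&1&0
\end{array}
\]
\end{theorem}

\section{Analyzing the modular constituents}\label{sec:const}

We now produce all the obstructions that we need, except for the one of level $7200$.

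\subsection{Newforms with too few twists}

\begin{lemma}\label{few}
Every squarefree $M$ that is absent from Theorem~\ref{yam} is an obstruction. So are
\[
68,\ 88,\ 104,\ 135,\ 147,\ 152,\ 224,\ 228,\ 242,\ 297,\qquad\text{and}\qquad 7^3,\ 11^3.
\]
\end{lemma}

\begin{proof}
Leave $7^3$ and $11^3$ aside for the moment. By Theorem~\ref{yam} there is a newform $f$ of trivial character and level dividing $M$ with $K_f\neq\Q$. In the squarefree case we may replace $M$ by the level of $f$. In the ten listed cases the level is $M$, because every proper divisor of $M$ occurs in Theorem~\ref{yam}.

Suppose that $B_f$ is elliptic. Either $f$ has CM or (B2) applies. In both cases there is a quadratic character $\eta\ne1$ such that $f\otimes\eta$ is a Galois conjugate of $f$. By (T1), $\cond(\eta)^2\mid M$. Also $\eta(\ell)=1$ at each Steinberg prime $\ell$, since $a_\ell=\pm1$ is fixed by conjugation. The first condition leaves only
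\[
(M,\eta)=(135,\chi_{-3}),\ (147,\chi_{-7}),\ (224,\chi_{-4}),\ (242,\chi_{-11}),\ (297,\chi_{-3}).
\]
The second then fails at $\ell=5,3,7,2,11$, respectively.

Now let $p\in\{7,11\}$. The space $S_2^\new(p^3,1)$ has dimension $24$ or $100$. Its CM forms come from Hecke characters of $\Q(\sqrt{-p})$ of conductor $(p)$ with prescribed restriction to $\Z$. The class number is one, so there are at most $p$ of these, and the space contains a newform $f$ without CM. If $B_f$ were elliptic, (B2) would give $[K_f:\Q]\leq2$, as $\chi_{-p}$ is the only quadratic character available. But by a theorem of Brumer \cite{Bru}, the coefficient field of a newform of trivial character and level $p^3$, with $p\geq5$, contains $\Q(\zeta_p+\zeta_p^{-1})$.
\end{proof}

\begin{lemma}\label{degree}
Let $f$ have level $M$ and character $\eps$. Assume that no $\eps_p$ has order $2$, and that each $p\mid M$ either is a Steinberg prime or satisfies $v_p(M)=v_p(\cond(\eps))$. If $B_f$ is elliptic, then $K_f=\Q(\eps)$. If in addition $\cond(\eps)$ is a prime power, then $[\Q(\eps):\Q]\leq2$.
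\end{lemma}

\begin{proof}
By (T1) and (T2), a twist that preserves the level is by a character $\eta=\prod_{p\in S}\eps_p^{-1}$ for some set $S$. None of these has order $2$, so $f$ has no CM. By (B2), each conjugate $f^\sigma$ is $f\otimes\eta$ for such an $\eta$. If $\sigma$ fixes $\eps$, then $\eta^2=1$, hence $\eta=1$. This gives $K_f=\Q(\eps)$. For a prime power conductor there are at most two characters $\eta$, hence at most two conjugates.
\end{proof}

\begin{lemma}\label{orders}
The pair $(M,\eps)$ is an obstruction whenever $\eps$ is an even character modulo $M$ whose order is as follows:
\[
\begin{array}{c|cccccccccc}
M&17&19&22&25&27&32&33&37&49&121\\\hline
\text{order}&8&9&5&5&9&8&5&9&7&11
\end{array}
\]
The pairs $(45,\xi_9)$, $(63,\xi_9)$ and $(63,\xi_{63})$ are also obstructions.
\end{lemma}

\begin{proof}
In the ten tabulated cases $S_2(M,\eps)\neq0$ by the dimension formula \cite{CO}, the conductor is a prime power, and $[\Q(\eps):\Q]>2$. So Lemma~\ref{degree} applies.

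The three remaining spaces are entirely new. Suppose that all newforms in one of them have elliptic building blocks. By Lemma~\ref{degree}, $b=\eps(2)a_2$ lies in $\Z[\zeta_3]$. It is real because $a_2=\eps(2)\overline{a_2}$, and $|b|\leq2\sqrt2$. Hence $\lambda_2=b^2\in\{0,1,4\}$, and $\sum_f\lambda_2^2\leq4\sum_f\lambda_2$. On the other hand,
\[
a_4/\eps(2)=\lambda_2-2,\qquad a_{16}/\eps(4)=\lambda_2^2-6\lambda_2+4.
\]
In the Eichler--Selberg trace formula \cite[Theorem 2.2]{SV} for $T_4$ and $T_{16}$, every elliptic term vanishes because of its factor at $3$. The remaining terms give
\[
\begin{array}{c|ccc|cc}
(M,\eps)&\dim&\Tr T_4/\eps(2)&\Tr T_{16}/\eps(4)&\sum\lambda_2&\sum\lambda_2^2\\\hline
(45,\xi_9)&4&4&4&12&60\\
(63,\xi_9)&6&6&6&18&90\\
(63,\xi_{63})&6&3&-3&15&63
\end{array}
\]
Each row violates the inequality.
\end{proof}

\subsection{An invariant at the prime $2$}
Suppose that $v_2(M)=v_2(\cond(\eps))\geq2$, and write $\eps=\eps_2\eps'$. Put
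\[
z(f)=a_2^2/\eps'(2),\qquad y(f)=z(f)+4/z(f)=z(f)+\overline{z(f)}.
\]
By (T2), a twist that preserves the level either fixes $z(f)$ or replaces it by its complex conjugate, so it fixes $y(f)$. Also $y(f^\sigma)=y(f)^\sigma$. By (B2), \emph{if $f$ has no CM and $y(f)\notin\Q$, then $B_f$ is not elliptic.}

\begin{table}[ht]
\centering\small
\caption{Here $d=\dim S_2^\new(M,\eps)$ and $s_k=\sum_f z(f)^k$, the sum being over the newforms in this space. The $s_k$ are computed in Appendix~\ref{app}.}\label{tab:two}
\begin{tabular}{lrrll}
\toprule
$(M,\eps)$&$d$&$m$&$s_1,s_2,\dots$&$P(y)$\\
\midrule
$(40,\chi_8)$&4&2&$0,\ 8$&$y^2-12$\\
$(56,\chi_8)$&6&2&$-3,\ 1,\ -15$&$(y+4)(y^2-y-4)$\\
$(60,\chi_{12})$&8&4&$2,\ -14$&$y^2-y-4$\\
$(60,\chi_{-4}\psi)$&6&2&$-2,\ -6,\ -14$&$y^3+2y^2-7y-4$\\
$(84,\chi_{28})$&8&4&$2,\ -14$&$y^2-y-4$\\
$(120,\chi_{24})$&16&4&$-2,\ -14,\ -50,\ 2$&$y^4+y^3-12y^2+16$\\
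$(120,\chi_{40})$&12&4&$-2,\ 2,\ 46$&$y^3+y^2-12y-16$\\
\midrule
$(120,\chi_{-24}\psi)$&20&4&$-2,\ 2,\ -26,\ 98$&$(y+4)(y^4-3y^3-8y^2+20y-8)$\\
$(216,\chi_8)$&16&4&$2,\ 18,\ -10$&$(y+4)(y-3)(y^2-2y-6)$\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{two}
The nine pairs in Table~\ref{tab:two} are obstructions.
\end{lemma}

\begin{proof}
Consider the group generated by the components $\eps_p$ of order $2$, together with $\chi_{-3}$ in the last row. Its order is the number $m$ in the table. It acts by twisting on the newforms of $S_2^\new(M,\eps)$, preserves $y$, and acts freely on the forms without CM.

In the first seven rows there is a Steinberg prime, so no form has CM. In the last two rows a CM character must be $\chi_{-3}$ or $\chi_{-24}$, by (T1) and (T2). The first is excluded by $a_2\neq0$. The forms with CM by $\Q(\sqrt{-6})$ come from Hecke characters whose conductor has norm $5$ or $9$, respectively. In each case there are two choices for the finite part and the class number is $2$, so there are four such forms. As $2$ ramifies, they have $a_2^2=2\,(\eps\chi_{-24})(2)$. This gives $z=-2$ and $y=-4$.

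In every row, therefore, $\prod_f(y-y(f))=P(y)^m$ for a monic polynomial $P$ of degree $d/m$. In the last two rows the CM forms account for one root $-4$. Put $Z_k=2s_k/m$. Since $z\overline z=4$, the first four power sums of the roots of $P$ are
\[
Z_1,\qquad Z_2+8d/m,\qquad Z_3+12Z_1,\qquad Z_4+16Z_2+96d/m.
\]
Newton's identities now give the polynomials in the table. Each has an irrational root, and this root belongs to a form without CM.
\end{proof}

\subsection{Tabulated newforms}\label{tabulated}
Twelve more obstructions come from standard data on newforms. First, the tables printed in Quer's paper \cite{QueT} contain the following newforms without CM.
\begin{center}\small
\begin{tabular}{rlcc}
\toprule
level&character&$[F_f:\Q]$&$\dim B_f$\\
\midrule
$40$&$\chi_{-8}\psi$&2&4\\
$48$&even, order $4$, conductor $16$&4&4\\
$48$&even, order $4$, conductor $48$&3&6\\
$56$&$\chi_{56}$&1&2\\
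$60$&$\chi_{-3}\psi$&1&2\\
\bottomrule
\end{tabular}
\end{center}
In each row the character is unique up to Galois conjugation.

Second, each space $S_2^\new(M,\eps)$ in Table~\ref{tab:eig} contains a newform with the stated irrational value of $\lambda_p$. These spaces all lie in the range tabulated in \cite{LMFDB}, and each line amounts to a factor of one characteristic polynomial of $T_p$. None of these forms has CM. For $M=125$ and $169$, no imaginary quadratic field is unramified outside $M$. For $(72,\xi_9)$, (T1) and (T2) allow no quadratic self-twist. The other four have a Steinberg prime. By (B1), all seven pairs are obstructions.

\begin{table}[ht]
\centering\small
\caption{Newforms with an irrational value of $\lambda_p=a_p^2/\eps(p)$.}\label{tab:eig}
\begin{tabular}{lcl}
\toprule
$(M,\eps)$&$p$&$\lambda_p$\\
\midrule
$(125,1)$&2&$(3+\sqrt5)/2$\\
$(169,1)$&2&a root of $x^3-6x^2+5x-1$\\
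$(171,1)$&2&$(9+\sqrt{33})/2$\\
$(640,1)$&3&$6+2\sqrt5$\\
$(1536,1)$&5&$6+4\sqrt2$\\
$(72,\xi_9)$&5&$(17+\sqrt{33})/2$\\
$(168,\xi_7)$&5&$(29+\sqrt{57})/2$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Obstructions obtained by twisting}
We apply \eqref{twistobs}, with $\eta^2=\eps^{-1}$, to the pairs of levels $17$, $19$, $37$, $27$, $32$ in Lemma~\ref{orders} and to $(63,\xi_9)$, $(72,\xi_9)$, $(216,\chi_8)$. This gives the obstructions
\begin{equation}\label{more}
17^2,\quad 19^2,\quad 37^2,\quad 3^6,\quad 2^{12},\quad 567,\quad 648,\quad 6912.
\end{equation}
The twist by $\psi$, which is used in \cite[\S4]{Auf} to prove decomposability, also carries $(60,\chi_{12})$ and $(120,\chi_{24})$ to the obstructions
\begin{equation}\label{more2}
(300,\chi_{60}),\qquad(600,\chi_{120}).
\end{equation}

\section{A newform of trivial character and level dividing 7200}\label{sec:7200}

\begin{proposition}\label{qm}
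There is a newform of trivial character and level dividing $7200$ whose building block is an abelian surface with quaternionic multiplication. In particular, $7200$ is an obstruction.
\end{proposition}

We find this form on a definite quaternion algebra. The method is the classical one of Brandt matrices (see \cite{Piz}), with coefficients in a representation of a finite group.

\subsection{The Hurwitz order}
Let $D=(-1,-1)_\Q$, let $\cO$ be the Hurwitz order, and put $\omega=(-1+i+j+k)/2$. Let $G$ be the algebraic group $D^\times$ modulo its center, and set
\[
U=G(\Q_2)\times\prod_{p\text{ odd}}\PGL(2,\Z_p).
\]
Since $\cO$ has class number one, $G(\mathbb A_f)=G(\Q)U$. The group $G(\Q)\cap U$ is the octahedral group $S_4$, which permutes the four axes $\pm i\pm j\pm k$. Its even elements come from units of $\cO$, and its odd elements from elements of norm $2$. We number the axes so that $\omega$ gives the cycle $c=(123)$. We now define three real orthogonal representations of $U$.

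\emph{At $2$.} The group $G(\Q_2)/(1+4\cO_2)$ is the semidirect product of $S_4$ with
\[
(1+2\cO_2)/\pm(1+4\cO_2)\simeq\cO/(\Z+2\cO).
\]
The latter group has order $8$. It is generated by the four conjugates of $1+2\omega=i+j+k$, which $S_4$ permutes. Hence $G(\Q_2)/(1+4\cO_2)$ is the group of signed $4\times4$ permutation matrices modulo $\pm1$, with $1+2\omega$ corresponding to $\diag(1,1,1,-1)$. Let $\rho$ be its representation on $\Lambda^2\R^4$.

\emph{At $3$.} Reduction is injective on $S_4$, which has no nontrivial normal subgroup of odd order. So it identifies $S_4$ with $\PGL(2,\F_3)$. Let $\tau_3$ be the two-dimensional irreducible representation.

\emph{At $5$.} In the same way we can identify $\PGL(2,\F_5)$ with $S_5$ so that reduction is the standard inclusion of $S_4$. Let $\tau_5=\Lambda^2L$, where $L\subset\R^5$ is the hyperplane of coordinate sum zero.

Put $V=\rho\otimes\tau_3\otimes\tau_5$. Evaluation at $1$ identifies the space of $U$-equivariant functions $G(\Q)\backslash G(\mathbb A_f)\to V$ with $\mathcal M=V^{S_4}$. The character of $V$ on $S_4$ is $72$ at the identity, $8$ at the double transpositions, and $0$ elsewhere. Thus $\dim\mathcal M=4$.

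Since $\rho$ is irreducible of dimension $6$, no one-dimensional automorphic representation contributes to $\mathcal M$. By the Jacquet--Langlands correspondence \cite{JL}, each system of Hecke eigenvalues in $\mathcal M$ is that of a weight $2$ newform of trivial character. Its level divides $2^5\cdot3^2\cdot5^2=7200$, because $\rho$ is trivial on $1+4\cO_2$ and $\tau_p$ factors through $\PGL(2,\F_p)$. Let $\mathcal F$ be the set of these newforms. It has at most four elements, and it is stable under Galois conjugation because $V$ can be realized over $\Q$.

The set $\mathcal F$ is also stable under twisting by $\eta=\chi_{12}$ and $\eta=\chi_{-20}$. Indeed, both have the Hilbert symbol $(3,\cdot)_2$ as their local component at $2$. This symbol is trivial on $1+4\Z_2$ and equals $-1$ at $2$ and at $3$. So on $G(\Q_2)$ the character $\eta\circ\Nrd$ is the determinant of a signed permutation matrix, and $\rho\otimes\det\simeq\rho$. At $3$ and $5$ it is the trivial or the sign character, which fixes $\tau_3$ and $\tau_5$. Hence $V\otimes(\eta\circ\Nrd)\simeq V$.

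\subsection{The operator $T_7$}

\begin{lemma}\label{T7}
On $\mathcal M$ we have $T_7^2=8$.
\end{lemma}

\begin{proof}
Neither $-1$ nor $-2$ is a square modulo $7$, so no involution of $S_4$ fixes a point of $\mathbb P^1(\F_7)$. Thus $S_4$ permutes transitively the eight cosets that define $T_7$. The element $\alpha=3+2\omega$ has norm $7$, and so
\[
\langle T_7v,w\rangle=8\langle\alpha v,w\rangle\qquad(v,w\in\mathcal M),
\]
where $\alpha$ acts through its images at $2$, $3$ and $5$. At $2$ the image is $\diag(1,1,1,-1)$, and at $3$ it is $c$. Modulo $5$ we have $\alpha\equiv3(1+2\omega)\omega^{-1}$, and $1+2\omega$ gives an involution that commutes with $c$. So the image at $5$ is $\gamma=(45)c^{-1}$.

We need a basis of $\mathcal M$. Let $e_1,\dots,e_4$ and $x_1,\dots,x_5$ be the standard bases of $\R^4$ and $\R^5$, and let $(i,j,k,l)$ denote an even permutation of $(1,2,3,4)$. In $\tau_3$ there are three unit vectors $p_{ij}=p_{kl}$, permuted by $S_4$ like the partitions $\{i,j\},\{k,l\}$. Let $R$ be the quarter turn for which $c$ acts as $-\frac12+\frac{\sqrt3}2R$. It anticommutes with odd permutations. Put
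\[
a_{ij}=x_i+x_j-x_k-x_l,\qquad b_{ij}=x_1+x_2+x_3+x_4-4x_5,
\]
and for $h\in\{a,b\}$ define
\begin{align*}
u_h&=\sum_{i<j}(e_i\wedge e_j)\otimes p_{ij}\otimes\bigl((x_i-x_j)\wedge h_{ij}\bigr),\\
w_h&=\sum_{i<j}(e_i\wedge e_j)\otimes Rp_{ij}\otimes\bigl((x_k-x_l)\wedge h_{kl}\bigr).
\end{align*}
The vectors $u_a,u_b,w_a,w_b$ are invariant and orthogonal, with squared lengths $48,240,48,240$.

Write $r=x_1-x_2$ and $r'=x_3-x_4$, and put $Y_h=r\wedge h_{12}$ and $Y'_h=r'\wedge h_{34}$. The cycle $c$ commutes with $\alpha$ and has two orbits on pairs, represented by $\{1,2\}$ and $\{3,4\}$. On the corresponding vectors $e_i\wedge e_j$, the element $\alpha$ acts by $+1$ and $-1$. Therefore, for $h,n\in\{a,b\}$,
\begin{align*}
\langle\alpha u_h,u_n\rangle=-\langle\alpha w_h,w_n\rangle&=-\tfrac32\bigl(\langle\gamma Y_h,Y_n\rangle-\langle\gamma Y'_h,Y'_n\rangle\bigr),\\
\langle\alpha u_h,w_n\rangle&=\tfrac{3\sqrt3}2\bigl(\langle\gamma Y_h,Y'_n\rangle-\langle\gamma Y'_h,Y_n\rangle\bigr).
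\end{align*}
The products $\langle\gamma v,v'\rangle$, for $v,v'$ in the list $(r,r',a_{12},b_{12})$, form the matrix
\[
\begin{pmatrix}-1&1&-2&0\\-1&0&1&5\\2&1&-1&5\\0&5&5&-5\end{pmatrix}.
\]
Taking $2\times2$ minors, and using $a_{34}=-a_{12}$, we find that the two expressions in parentheses are given by
\[
\begin{pmatrix}6&-10\\-10&30\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}-2&-10\\-10&-10\end{pmatrix}.
\]
So in the normalized basis the self-adjoint operator $T_7$ has matrix
\[
\begin{pmatrix}A&C\\C&-A\end{pmatrix},\qquad
A=\frac12\begin{pmatrix}-3&\sqrt5\\\sqrt5&-3\end{pmatrix},\qquad
C=-\frac{\sqrt3}2\begin{pmatrix}1&\sqrt5\\\sqrt5&1\end{pmatrix}.
\]
The lemma follows from $AC=CA$ and $A^2+C^2=8$.
\end{proof}

\subsection{The inner twists}

\begin{proof}[Proof of Proposition~\ref{qm}]
Let $f\in\mathcal F$. By Lemma~\ref{T7}, $a_7^2=8$, so a root $\beta$ of $x^2-a_7x+7$ satisfies $\beta^2=-3\pm2\sqrt{-10}$.

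Suppose that $f$ has CM by a field $E$. Then $7$ splits in $E$, because $a_7\neq0$. Hence some power of $\beta^2$ is an irrational element of $E$, and $E=\Q(\sqrt{-10})$. It follows that $\rho$ is isomorphic to its twist by $\chi_{-40}\circ\Nrd$. This is impossible: $\rho$ is trivial on $1+4\cO_2$, whereas the $2$-component of $\chi_{-40}$ is nontrivial on $\Nrd(1+4\cO_2)=1+4\Z_2$.

So $f$ has no CM. Its four twists by $\langle\chi_{12},\chi_{-20}\rangle$ are then distinct, and they exhaust $\mathcal F$. Every conjugate of $f$ is one of them. Consequently $F_f=\Q$, and $a_p\in\Q$ for every $p$ that splits completely in $\Q(\sqrt3,\sqrt{-5})$. Thus the map $\delta$ of (B3) factors through the Galois group of this field. The Frobenius at $7$ negates $\sqrt3$ and fixes $\sqrt{-5}$. By (B3), the class of $\End(B_f)\otimes\Q$ is
\[
(3,8)\cdot(-5,t)
\]
for some $t\in\Q^\times$. At the prime $3$ the first factor is nontrivial, and the second is trivial because $-5$ is a square in $\Q_3$. By (B1), $B_f$ is a surface with quaternionic multiplication.
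\end{proof}

\section{Proof of the main theorem}

Throughout this section $J(X_H(N))$ is completely decomposable. We use the criterion of \ref{obs} together with the obstructions of Sections~\ref{sec:const} and~\ref{sec:7200}.

\subsection{The levels}

\begin{proposition}\label{levels}
The level $N$ divides one of the sixteen numbers in the last column of the following table.
\begin{center}\small
\begin{tabular}{lll}
\toprule
case&obstructions used&$N$ divides one of\\
\midrule
$37\mid N$&$37^2$&$37$\\
$19\mid N$&$152,\ 171,\ 228,\ 19^2$&$76,\ 114$\\
$17\mid N$&$68,\ 17^2$&$34$\\
$13\mid N$&$104,\ 169$&$52$\\
$11\mid N$&$88,\ 242,\ 297,\ 11^3$&$396,\ 1089$\\
$7\mid N$&$147,\ 224,\ 567,\ 7^3$&$784,\ 3024$\\
$5\mid N$&$125,\ 135,\ 640,\ 7200$&$2880,\ 3600,\ 4800$\\
$N=2^a3^b$&$648,\ 1536,\ 6912,\ 2^{12},\ 3^6$&$972,\ 2048,\ 2304,\ 3456$\\
\bottomrule
\end{tabular}
\end{center}
\end{proposition}

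\begin{proof}
By Lemma~\ref{few}, the product of the primes dividing $N$ occurs in Theorem~\ref{yam}. It therefore divides one of $26,30,34,37,42,66,114$. In particular, exactly one row of the table applies. The numbers in the middle column are obstructions by Lemma~\ref{few}, Table~\ref{tab:eig}, \eqref{more} and Proposition~\ref{qm}. None of them divides $N$, and this gives the last column.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Apart from $3600$ and $4800$, every level allowed by Proposition~\ref{levels} has $\iota(N)\leq6912$, and hence genus at most $577$. For $N=60^2$ we have $\iota(N)=8640$, and Lemma~\ref{genus} gives $g\leq649$. The genus of $X_0(4800)$ is $889$.
\end{proof}

\subsection{The characters}

\begin{proof}[Proof of Theorem~\ref{main}]
We must show that $g\leq1345$ unless $N=4800$ and $\Xi=\langle\chi_5\rangle$. By Lemma~\ref{genus}, we are done whenever $\mu=\iota(N)|\Xi|\leq13824$.

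The even characters of $2$-power conductor dividing $N$ form a cyclic group, and its only possible element of order $2$ is $\chi_8$. So if $\chi_8\notin\Xi$, the map $\eps\mapsto\eps'$ that discards the $2$-component is injective on $\Xi$.

\smallskip
\emph{Case 1: $N\leq121$.} Here $\mu\leq121^2/2<13824$. By Proposition~\ref{levels}, this covers every $N$ with a prime factor $p\geq13$. From now on $N>121$.

\smallskip
\emph{Case 2: $11\mid N$.} Then $22\mid N$ or $33\mid N$. By Lemma~\ref{orders}, $\Xi$ has no element of order $5$ or $11$. If $N\mid396$, this gives $|\Xi|\leq12$ and $\mu\leq864\cdot12$. If $N\mid1089$, it gives $|\Xi|\leq6$ and $\mu\leq1584\cdot6$.

\smallskip
\emph{Case 3: $7\mid N$.} By Lemma~\ref{orders} and the obstruction $(56,\chi_8)$, the group $\Xi$ contains neither $\xi_9$, nor $\chi_8$, nor an element of order $7$. So its $3$-part embeds in the characters modulo $7$, and its $2$-part embeds in the characters modulo $21$. If $N\mid784$, then $|\Xi|\leq6$ and $\mu\leq1344\cdot6$.

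Otherwise $21\mid N\mid3024$. If the $2$-part of $\Xi$ had order $4$, it would contain a quadratic character with $\eps'=\chi_{-7}$, that is, $\chi_{28}$ or $\chi_{56}$. The obstructions $(84,\chi_{28})$ and $(56,\chi_{56})$ forbid this, so $|\Xi|$ divides $6$. If $8\nmid N$, then $N\mid756$ and $\mu\leq1728\cdot6$. If $8\mid N$, the obstructions $(168,\xi_7)$ and $(63,\xi_{63})$ show that the $3$-part is trivial, and $\mu\leq6912\cdot2$.

\smallskip
\emph{Case 4: $N=2^a3^b$.} If $N\mid2048$, then $\Xi$ is cyclic with no element of order $8$ by Lemma~\ref{orders}, so $\mu\leq3072\cdot4$. If $N\mid972$, then $\Xi$ is cyclic of order dividing $162$ with no element of order $9$, so $\mu\leq1944\cdot6$.

In the remaining cases $24\mid N$, and $N$ divides $2304$ or $3456$. The obstruction $(72,\xi_9)$ shows that $\Xi$ is a $2$-group. An even character of order $4$ modulo $N$ has conductor $16$ or $48$, and both are excluded by the forms of level $48$ in \ref{tabulated}. Hence $\Xi\subseteq\langle\chi_8,\chi_{12}\rangle$. If $|\Xi|\leq2$, then $\mu\leq6912\cdot2$. Otherwise $\chi_8\in\Xi$, and the obstruction $(216,\chi_8)$ forces $N\mid2304$. Our curve is then covered by the one with level $48^2$ and group $\langle\chi_8,\chi_{12}\rangle$, which has $\mu=18432$. By Lemma~\ref{genus},
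\[
g\leq1+1536-192=1345.
\]

\smallskip
\emph{Case 5: $5\mid N$.} By Lemma~\ref{orders}, $\Xi$ has no element of order $3$ or $5$, and the obstruction $(40,\chi_8)$ gives $\chi_8\notin\Xi$. So $\eps\mapsto\eps'$ embeds $\Xi$ in $\langle\chi_{-3}\rangle\times\langle\psi\rangle$. An element with $\eps'=\chi_{-3}$ would be $\chi_{12}$ or $\chi_{24}$, and the obstructions $(60,\chi_{12})$ and $(120,\chi_{24})$ exclude both. Thus $\Xi$ is cyclic of order at most $4$. If $120\nmid N$, then $N$ divides $1600$ or $900$, and $\mu\leq2880\cdot4$.

Suppose that $120\mid N$ and that $\eps\in\Xi$ has order $4$. Then $\eps^2$ is $\chi_5$ or $\chi_{40}$, and $(120,\chi_{40})$ is an obstruction. Hence $\eps=\chi_D\psi$ with $D\in\{-3,-4,-8,-24\}$. Each of these four characters occurs in an obstruction of level dividing $120$, by \ref{tabulated} and Table~\ref{tab:two}. This contradiction shows that $|\Xi|\leq2$. Therefore $\mu\leq6912\cdot2$ unless $N$ is $3600$ or $4800$.

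For these two levels $600\mid N$, and the even quadratic characters modulo $N$ are
\[
\chi_5,\quad\chi_8,\quad\chi_{12},\quad\chi_{24},\quad\chi_{40},\quad\chi_{60},\quad\chi_{120}.
\]
Table~\ref{tab:two} and \eqref{more2} exclude all but the first, so $\Xi\subseteq\langle\chi_5\rangle$. If $N=60^2$, then $\mu\leq17280$ and Lemma~\ref{genus} gives $g\leq1297$. If $N=4800$, then either $\Xi$ is trivial and $g=889$, or $H=H_0$.
\end{proof}

\appendix
\section{The traces in Table~\ref{tab:two}}\label{app}

For $n=4^k$ we have $s_k=\eps'(2)^{-k}\Tr(U_n\mid S_2^\new(M,\eps))$. Let $M'$ be the odd part of $M$, and assume first that it is squarefree. After the old forms are removed, the trace formula \cite[Theorem 2.2]{SV} reads
\[
\Tr\bigl(U_n\mid S_2^\new(M,\eps)\bigr)=-\sum_{\substack{0<t<2\sqrt n\\ t\text{ odd}}}\eps_2(t-n)\sum_{\substack{u\geq1\\u^2\mid 4n-t^2}}h\Bigl(\frac{t^2-4n}{u^2}\Bigr)\prod_{p\mid M'}m_p(t,u)-\prod_{p\mid M'}b_p.
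\]
Here $h(\Delta)$ is the class number of the quadratic order of discriminant $\Delta$. To define the local factors, put $\nu_p=2$ if $\eps_p=1$ and $\nu_p=0$ otherwise. Put $\kappa_p=p+1$ if $p\mid u$ and $\kappa_p=1$ otherwise. Then
\[
m_p(t,u)=-\nu_p+\kappa_p\sum_{\substack{x\in\F_p\\x^2-tx+n=0}}\eps_p(x),\qquad b_p=1+\eps_p(n)-\nu_p.
\]

As an example, take $(60,\chi_{12})$, where $b_5=0$. For $n=4$ only $t=1$ contributes, with the term $h(-15)(-1)(-1)=2$. For $n=16$ the value $t=1$ contributes
\[
h(-63)(-1)(-2)+h(-7)(-4)(-2)=16,
\]
the value $t=7$ contributes $-h(-15)=-2$, and the other terms vanish. The traces are $-2$ and $-14$. Since $\eps'(2)=-1$, we get $s_1=2$ and $s_2=-14$.

For $(216,\chi_8)$ we add the traces on the full spaces of levels $216$, $72$ and $24$ with coefficients $1$, $-2$ and $1$. The result has the same shape, with $b_3=0$. The inner sum over $u$ is $0$ if $3\nmid t^2-4n$, and is $\sum_uh((t^2-4n)/u^2)$ if $3\,\|\,t^2-4n$. The only other values of $t^2-4n$ with $n\leq64$ are $-63$, $-135$ and $-207$, for which the inner sum is $-16$, $-16$ and $0$. This gives
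\[
s_1=2,\qquad s_2=16+4-2=18,\qquad s_3=-12+12-16+6=-10.
\]

\end{document}
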